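\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rk{rk}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\Un{{\rm U}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fs{\mathfrak{s}}

\title{The degree of symmetry of symmetric spaces with $b_4=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the symmetric metric has the largest isometry group among all
Riemannian metrics on five infinite families of compact symmetric spaces and on
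seven exceptional ones. They include the quaternionic and the Lagrangian
Grassmannians and all exceptional Hermitian and quaternion-K\"ahler symmetric
spaces. This settles a conjecture of W.-Y.~Hsiang for these spaces. The main
step is a bound for the dimension of non-transitive groups in terms of the
first Pontryagin class.
\end{abstract}

\maketitle


\section{Introduction and main results}

The \emph{degree of symmetry} of a closed manifold $X$ is the largest dimension
of a compact Lie group which acts smoothly and effectively on~$X$.
Equivalently, it is the largest dimension of the isometry group of a Riemannian
metric on~$X$. A metric which attains it is called \emph{most symmetric}.

The basic example is the sphere. An isometry of a connected $n$-manifold is
determined by the image of one orthonormal frame. Hence the degree of symmetry
is at most $n(n+1)/2$, and the round metric on $S^n$ is most symmetric.

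W.-Y.~Hsiang proposed that the natural metrics on compact homogeneous spaces
should be most symmetric as well, see \cite{hsiang} and \cite[Ch.~VII]{book}.
For an irreducible symmetric space $G/H$ with simple isometry group, the
conjecture says that the degree of symmetry is $\dim G$. The groups to be
excluded need not be transitive or simple, and they need not be related to~$G$.
Rational cohomology does not decide the question: it is the same for
$\Sp(n)/\Un(n)$ and for $\SO(2n{+}2)/\Un(n{+}1)$, and the second space has the
larger group. We prove the conjecture in the following cases.

\begin{theorem}\label{ThMain}
Let $X=G/H$ be one of the following simply connected symmetric spaces.
\begin{enumerate}
\item $\Sp(n)/\Sp(k)\Sp(n{-}k)$, where $n\ge3$ and $1\le k\le n/2$.
\item $\SO(2n)/\SO(2k)\SO(2n{-}2k)$, where $3\le k\le n/2$.
\item The quadric $Q_n=\SO(n{+}2)/\SO(n)\SO(2)$, where $n\ge5$.
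\item $\Sp(n)/\Un(n)$, where $n\ge3$, or $\SO(2n)/\Un(n)$, where $n\ge5$.
\item An exceptional space of type {\rm EII, EIII, EVI, EVII, EIX, FI} or~{\rm G}.
\end{enumerate}
Then the isometry group of any Riemannian metric on $X$ has dimension at most
$\dim G$. Equality holds only if the metric is isometric to a multiple of the
symmetric metric.
\end{theorem}

Hsiang \cite{hsiang} treated the Stiefel manifolds $\SO(n)/\SO(n{-}2)$, under
restrictions on~$n$. Complex projective spaces of large dimension are covered
by the estimates of Ku, Mann, Sicks and Su~\cite{kmss}. The result closest to
ours is due to Hauschild~\cite{hauschild}, who proved that the full flag
manifold $G/T$ has degree of symmetry $\dim G$. His method requires a
cohomology ring generated in degree two, with a definite quadratic relation.
None of the spaces above has such a ring. To our knowledge, the conjecture has
not been proved before for a family of symmetric spaces of unbounded rank. The
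cases which we do not settle are listed in Section~\ref{SecConclusion}.

Our argument applies to many inhomogeneous manifolds. We call a closed simply
connected manifold $X$ \emph{admissible} if its odd Betti numbers vanish,
$b_4(X)=1$, and one of the following holds for some $N\ge2$.
\begin{itemize}
\item \emph{Quaternionic type:} $b_2(X)=0$, $\dim X=4N$, and $\omega^N\ne0$ for
some $\omega\in H^4(X;\Q)$.
\item \emph{Complex type:} $b_2(X)=1$, $\dim X=2N$, and $\omega^N\ne0$ for some
$\omega\in H^2(X;\Q)$.
\end{itemize}
Let $u$ generate $H^4(X;\Z)$ modulo torsion and define the integer $a\ge0$ by
$p_1(X)=\pm au$. Put
\[
f(t)=\tfrac12t(t-2)+\tfrac54,\qquad g(t)=t^2+\tfrac34t .
\]

\begin{theorem}\label{ThBound}
Let $X$ be admissible and let $\nu\ge4$ be an integer with $\nu^2\ge\dim X$. If
a compact connected Lie group $K$ acts smoothly, effectively and
non-transitively on~$X$, then
\[
\dim K\le\Bigl(2-\frac1\nu\Bigr)(\dim X-1)+c,
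\]
where $c=f(a)$ if $X$ is of quaternionic type and $c=\max\{f(a),g(a-3)\}$ if
$X$ is of complex type.
\end{theorem}

For $X=\HH P^n$ with $n=2,3,4$ and $\nu=4$, this gives $\dim K\le13,24,39$.
These values are attained by $\Sp(n)\Sp(1)$.

The use of Pontryagin classes to restrict isotropy groups goes back to
W.-C.~Hsiang and W.-Y.~Hsiang~\cite{hh1,hh2}; see also~\cite{dw} for circle
actions. We compare $p_1(X)$ with the classes of certain vector bundles which
are constructed from the action. The fact that these classes are integral
yields one inequality for all relevant simple factors of $K$ together.


\section{Linear actions and their principal isotropy groups}

Let $\F=\R$, $\CC$ or $\HH$, and let $d=\dim_\R\F$. For a subspace
$W\subseteq\F^m$, let $B(W)$ be $\Spin(W)$, $\SU(W)$ or $\Sp(W)$, respectively.
We call $B(W)$ a \emph{block} of size $\dim W$ in $B(\F^m)$. Dimensions of such
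subspaces, and linear maps between them, are taken over~$\F$.

The following facts are read off from the classification of representations of
simple groups with principal isotropy group of positive dimension, see
\cite[Table~A]{hh2} and~\cite{elashvili}.

\begin{proposition}\label{PropTable}
Let $S$ be a compact simply connected simple Lie group. Let $V\ne0$ be a real
$S$-module without trivial summands and with principal isotropy algebra~$\fn$.
\begin{enumerate}
\item Assume $\fn$ has a simple ideal of rank at least two. Then $S$ is
classical, $V$ is a multiple of the defining module and $\fn$ is a block; or
$S=\Spin(n)$, $6\le n\le10$, and $V$ contains a spin module; or $S$ is
exceptional and $\fn$ is $\mathfrak{su}(3)$ or $\mathfrak{so}(8)$. For
$S=\SU(4)$, only $V=\CC^4$ and $V=\R^6$ occur.
\item Assume $S=\Spin(n)$, $6\le n\le 10$, and $V$ contains a spin module of
complex type or two copies of one of real type. Then $\fn$ lies in a standard
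subalgebra $\mathfrak{su}(3)\subset\mathfrak{so}(6)$ or
$\mathfrak{su}(4)\subset\mathfrak{so}(8)$.
\item Assume $S=B(\F^n)$ and a block of size $b$ is an ideal of~$\fn$, where
$b\ge4,3,2$ for $\F=\R,\CC,\HH$. Then $V$ consists of $n-b$ copies of~$\F^n$.
The same holds for $S=\SU(3)$, $b=2$, and for $S=\Sp(2)$ if $\fn$ is the block
$\mathfrak{sp}(1)$.
\end{enumerate}
\end{proposition}

We will combine this with two elementary lemmas.

\begin{lemma}\label{LmCentre}
Let $Q=S\cdot C$, where $S$ and $C$ are commuting compact connected groups. An
irreducible $S$-module of real type on which $S\cap C$ acts non-trivially does
not have multiplicity one in any real $Q$-module.
\end{lemma}

\begin{proof}
Otherwise $C$ would act on it by real scalars, hence trivially.
\end{proof}

\begin{lemma}\label{LmIdeal}
Let $\fl$ be the principal isotropy algebra of a representation of a compact
group with Lie algebra~$\mathfrak q$. Then any simple ideal $\fs$ of $\fl$ of
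rank at least two lies in a simple ideal of~$\mathfrak q$.
\end{lemma}

\begin{proof}
Let $\fl$ be the isotropy algebra of a generic vector~$v$. Let
$\fs_1,\dots,\fs_e$ be the simple ideals of $\mathfrak q$ to which $\fs$
projects non-trivially. Suppose that two of them act non-trivially on the same
irreducible summand. This summand is of the form $V_1\otimes_\F V_2$, where
$\fs$ acts non-trivially on both factors. The corresponding component of $v$ is
a linear map of maximal rank with distinct singular values. Hence $\fs$
preserves a decomposition of the smaller factor into $\F$-lines. Since
$\rk\fs\ge2$, it acts trivially on this factor, a contradiction.

Thus the projection $\fs'$ of $\fs$ to $\fs_1$ annihilates~$v$. It follows that
$\fs'=[\fs',\fs]\subseteq\fs$, and $e=1$.
\end{proof}


\section{Localization}

From now on $X$ is admissible, and cohomology has rational coefficients unless
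we say otherwise. If a compact connected group $S$ acts on~$X$, then
$H_S^*(X)\cong H^*(BS)\otimes H^*(X)$ as a module, because both factors live in
even degrees. In particular, $\omega$ has an equivariant extension, which we
also denote by~$\omega$. The localization formula~\cite{ab} for a maximal torus
$T$ reads
\begin{equation}\label{EqLoc}
0\ne\int_X\omega^N=\sum_F\int_F\frac{\omega^N}{e_F}.
\end{equation}
Here $F$ runs through the components of $X^T$ and $e_F$ is the equivariant
Euler class of the normal bundle of~$F$. The summands are rational functions on
$\mathfrak t\otimes\CC$ with poles on finitely many real hyperplanes.

\begin{lemma}\label{LmNonSimple}
Let a simple group $S$ of rank at least two act non-trivially on~$X$. Then there
is a point $p\in X^T$ such that the identity component $Q$ of $S_p$ is not
simple. If $X$ is of complex type, $p$ can be chosen such that $Q$ is not
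semisimple.
\end{lemma}

\begin{proof}
Only finitely many connected subgroups contain~$T$. Hence each component $F$ is
fixed pointwise by a group $Q_F$ which is the connected isotropy group of some
point of~$F$. If $X$ is of complex type and $Q_F$ is semisimple, then
$\omega|_F\in H^2(F)$. Since $\dim F<2N$, the summand of $F$ in~\eqref{EqLoc}
vanishes.

Let $X$ be of quaternionic type and suppose all $Q_F$ are simple. Then
$\omega|_F=\lambda_Fq+\omega_F$, where $q$ is the invariant quadratic form on
$\mathfrak t$, $\lambda_F\in\Q$ and $\omega_F\in H^4(F)$. As $\rk S\ge2$, there
is $\xi\in\mathfrak t\otimes\CC$ with $q(\xi)=0$ which lies on none of the
hyperplanes. Since $\omega_F^N=0$, all summands of~\eqref{EqLoc} vanish
at~$\xi$, a contradiction.
\end{proof}

\begin{lemma}\label{LmSpin}
For $m\ge4$, there is no almost effective action of $\Spin(m)$ on $X$ whose
principal isotropy group contains $\Spin(m{-}1)$.
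\end{lemma}

\begin{proof}
Restricting to a block, we may assume $m=4$. An isotropy group which contains
$T$ and a conjugate of $\Spin(3)$ is the whole group. Hence each $F$ is fixed by
$\Spin(4)$. The slice representation has three-dimensional principal orbits and
is $\R^4$ up to trivial summands. Thus the normal bundle of $F$ is the tensor
product of $\R^4$ with a real line bundle, and $e_F\in H^4(BT)$. In the complex
type, \eqref{EqLoc} gives a contradiction as before.

In the quaternionic type, the class in $H^4(X)$ dual to $F$ has square zero, so
it vanishes. Write $\omega|_F=\lambda_F+\omega_F$ with $\lambda_F\in H^4(BT)$
and $\omega_F\in H^4(F)$. Then $\int_F\omega_F^{N-1}=0$. The summand of $F$
in~\eqref{EqLoc} is $N\lambda_Fe_F^{-1}\int_F\omega_F^{N-1}=0$, again a
contradiction.
\end{proof}

\begin{lemma}\label{LmFibre}
Let $S$ be as in Lemma~\ref{LmNonSimple}. Assume there is a continuous
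equivariant map $X\to S/R$, where $H^4(S/R_o)\ne0$. Then $S$ is transitive.
\end{lemma}

\begin{proof}
The map lifts to a fibre bundle $X\to Y=S/R_o$. Base and fibre have non-zero
Euler characteristic. Hence $R_o$ has maximal rank and, by the transfer,
$H^*(Y)\to H^*(X)$ is injective. If $\omega$ lies in the image, then
$\dim Y=\dim X$. Otherwise $X$ is of complex type, $R_o$ is semisimple, and
$\omega^2$ lies in the image, so that $\dim Y\ge\dim X-2$. The non-semisimple
group $Q$ of Lemma~\ref{LmNonSimple} is conjugate to a proper subgroup of
maximal rank in~$R_o$. Therefore $\dim S/Q\ge\dim Y+2\ge\dim X$.
\end{proof}


\section{A dimension estimate}

Until the end of Section~\ref{SecPontryagin}, let $K$ and $\nu$ be as in
Theorem~\ref{ThBound}, and put $\rho=2-1/\nu\ge7/4$. Passing to a finite cover,
we write $K=Z\times\prod K_i$, where $Z$ is a torus and the $K_i$ are simple and
simply connected. Let $L$ be the identity component of a principal isotropy
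group, let $P_i$ be its projection to~$K_i$, and let $L_i=(L\cap K_i)_o$. Then
$L_i$ is the connected principal isotropy group of~$K_i$.

As in \cite[Section~7]{kl}, we separate the simple ideals of $\fl$ which lie in
a single $\fk_i$ from the others, which we call \emph{diagonal}. Since
$\chi(X)\ne0$, a maximal torus of $K$ has a fixed point~$p$. Every simple ideal
of $\fk_p$ lies in a single~$\fk_i$. Lemma~\ref{LmIdeal}, applied to the slice
at~$p$, shows that all diagonal ideals are isomorphic to $\mathfrak{su}(2)$.

If $\rk K_i\ge2$, let $\delta_i$ be the number of diagonal ideals which project
non-trivially to~$\fk_i$, and put $\ell_i=\dim P_i-\delta_i$. If $K_i=\SU(2)$,
put $\ell_i=1$. In both cases let
\[
D_i=\dim K_i-\ell_i,\qquad E_i=\dim K_i-\rho D_i .
\]

\begin{lemma}\label{LmCount}
We have $\dim Z+\sum D_i\le\dim X-1$. Consequently,
\begin{equation}\label{EqCount}
\dim K\le\rho\,(\dim X-1)+\sum E_i .
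\end{equation}
\end{lemma}

\begin{proof}
It suffices to show $\dim L\le\sum\ell_i$. Since $L\cap Z$ is finite, the centre
of $\fl$ injects into the sum of the centres of the~$\mathfrak p_i$. If
$\rk K_i\ge2$, then $\ell_i$ counts the centre of~$\mathfrak p_i$, the simple
ideals of $\fl$ inside~$\fk_i$, and two dimensions for each diagonal ideal
projecting non-trivially to~$\fk_i$. If $K_i=\SU(2)$, then $\ell_i$ covers
either the centre of~$\mathfrak p_i$ or one dimension of the diagonal ideal which
projects onto~$\fk_i$. Thus every diagonal ideal is counted with at least three
dimensions, unless it projects to exactly two factors, both equal to $\SU(2)$.
This is excluded by Lemma~\ref{LmSpin}.
\end{proof}

We call a factor $K_i$ \emph{large} if $E_i>0$. A factor $\SU(2)$ is never large.

The plan for the proof of Theorem~\ref{ThBound} is the following. In
Section~\ref{SecLarge} we show that a large factor is a classical group whose
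principal isotropy group contains a block of at least half the size. In
Section~\ref{SecBlocks} we bound $E_i$ in terms of the size of this block and
attach a vector bundle to the factor. In Section~\ref{SecPontryagin} we use
these bundles to bound the sum of the positive~$E_i$.


\section{Large factors}\label{SecLarge}

\begin{proposition}\label{PropLarge}
A large factor $K_1$ is of the form $B(\F^m)$, where $L_1$ has a normal block of
size $b\ge m/2$. Moreover:
\begin{enumerate}
\item if $\F=\R$, then $4\le b\le m-2$;
\item if $\F=\CC$, then $b\ge3$, or $m=3$ and $b=2$;
\item if $\F=\HH$, then $b\ge2$, or $m=2$ and $L_1=\Sp(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $p$ and $Q\subset K_1$ as in Lemma~\ref{LmNonSimple}. Since $Q$ has
maximal rank, $\fk_p$ is the direct sum of $\mathfrak q$ and a subalgebra of the
remaining factors. Thus we may assume $P_1\subseteq Q$. By Lemma~\ref{LmIdeal},
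any simple normal subgroup of $P_1$ of rank at least two lies in $L_1$ and in a
simple factor of~$Q$. It is normal in the principal isotropy group of this
factor on the slice at~$p$.

\emph{Step 1.} We claim that $L_1$ does not contain $S$, for any of the standard
inclusions $S\subset K_1$ in the list
\begin{equation}\label{EqRigid}
\begin{gathered}
\SU(l)\subset\Spin(2l)\ (l\ge5),\qquad C_3\subset F_4,\\
A_5,D_5\subset E_6,\qquad D_6,E_6\subset E_7,\qquad E_7\subset E_8 .
\end{gathered}
\end{equation}
Suppose it does, and let $R$ be the normalizer of~$S$. Then $K_1/R_o$ is a
Hermitian or quaternion-K\"ahler symmetric space, and $S$ is irreducible on its
tangent space. So a proper subalgebra containing $\fs$ lies in~$\mathfrak r$. By
Proposition~\ref{PropTable}, $K_1$ has no fixed point. Hence each isotropy group
contains exactly one conjugate of~$S$. This defines an equivariant map
$X\to K_1/R$, contradicting Lemma~\ref{LmFibre}.

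\emph{Step 2.} Suppose $K_1$ is exceptional. Since $\rho\ge7/4$, we have
$\dim P_1>\frac37\dim K_1$. By~\cite{bds}, the non-simple subgroups of maximal
rank of such a dimension are
\begin{gather*}
C_3A_1\subset F_4,\qquad D_5T^1,\ A_5A_1,\ A_5T^1\subset E_6,\\
E_6T^1,\ D_6A_1,\ D_6T^1\subset E_7,\qquad E_7A_1,\ E_7T^1\subset E_8 .
\end{gather*}
Let $S$ be the largest simple factor of~$Q$. By Step~1, $P_1$ projects to a
proper subgroup of~$S$. The least codimension of such a subgroup is
$8,9,10,26,11,54$ for $S=C_3,D_5,A_5,E_6,D_6,E_7$. The dimension bound leaves only
$B_4\subset D_5$ in $D_5T^1$ and $B_5\subset D_6$ in $D_6A_1$. Then the slice
contains the vector module of $S$ exactly once. But in both groups the two
factors share an element which acts on this module by~$-1$. This contradicts
Lemma~\ref{LmCentre}.

\emph{Step 3.} Thus $K_1$ is classical. Let $r$ be its rank and $n_+$ the number
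of its positive roots. We claim that
\begin{equation}\label{EqRoots}
\dim P_1\ge\ell_1>n_+ .
\end{equation}
Otherwise $2D_1\ge\dim K_1+r$. Together with $\dim K_1>\rho D_1$, this gives
$r<D_1/\nu$ and $\dim K_1>(2\nu-1)r$. Since $D_1<\nu^2$, we get $r\le\nu-1$ and
$\dim K_1>(2r+1)r$. This holds for no classical group.

\emph{Step 4.} For $K_1=\SU(3)$, inequality~\eqref{EqRoots} gives $P_1=\Un(2)$
and $\SU(2)\subseteq L_1$. For $K_1=\SU(4)$, it shows that $L_1$ contains
$\SU(3)$ or $\SU(2)\times\SU(2)$; the latter is the block
$\Spin(4)\subset\Spin(6)$. For $K_1=\Sp(2)$, it shows that
$P_1=\Sp(1)\times\Sp(1)$ and that at least one factor lies in~$L_1$. By
Lemma~\ref{LmSpin}, only one does.

\emph{Step 5.} Now let $K_1=B(\F^m)$ with $m\ge7,5,3$ for $\F=\R,\CC,\HH$. The
simple factors of $Q$ of rank at least two are blocks or, if $\F\ne\CC$,
standard subgroups $\SU(l)$. By Lemma~\ref{LmCentre}, the module $\R^6$ of a
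factor $\SU(4)$ does not have multiplicity one in the slice. Neither does a spin
module of real type of a block: as $Q$ is not simple, the block has size at most
$m-2$, so $-1\in\Spin(m)$ lies in the complementary factor.

Proposition~\ref{PropTable} now shows that a simple normal subgroup of $P_1$ of
rank at least two is of one of two kinds. Either it is a block, or $\F\ne\CC$ and
it is an irreducible subgroup of a standard $\SU(l)$. Distinct such subgroups act
non-trivially on mutually orthogonal subspaces, of dimensions $m_1,m_2,\dots$
Let $m_0=m-\sum m_i$. On the subspace of a subgroup of the second kind, $P_1$
induces a group of dimension at most~$l^2$. On the complement of all these
subspaces it induces a group whose simple factors have rank one.

Assume that all blocks among these subgroups have size at most $(m-1)/2$. We
estimate $\dim P_1$ one subspace at a time. If $\F=\CC$, then
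\[
\dim P_1\le2m_0+\sum m_i^2\le m(m-1)/2=n_+ .
\]
If $\F=\HH$, the contributions $3m_0$, $m_i(2m_i+1)$ or $m_i^2$ add up to at most
$m^2=n_+$. If $\F=\R$, the contributions are at most $3\lfloor m_0/2\rfloor$,
$m_i(m_i-1)/2$ or $m_i^2/4$. If $m\ge8$ and all $m_i\le m-2$, their sum is at
most $m(m-2)/4\le n_+$. If some $m_i=m-1$, or if $m=m_0=7$, it is at most
$(m-1)^2/4=n_+$.

So~\eqref{EqRoots} leaves only the case $\F=\R$, $m=m_1=2l$. Step~1 excludes
$l\ge5$. For $l=4$ the subgroup is $\SU(4)$ or $\Sp(2)$, and triality turns it
into the block $\Spin(6)$ or $\Spin(5)$. Thus we always find a normal block of
size $b\ge m/2$. For $\F=\R$ we have $b\le m-2$ by Lemma~\ref{LmSpin}.
\end{proof}


\section{The vector bundle of a large factor}\label{SecBlocks}

Let $K_1=B(\F^m)$ be large and let $b$ be as in Proposition~\ref{PropLarge}. Put
\[
j=m-b\ge1,\qquad x=m-2j\ge0 .
\]
The local structure below is that of the multiaxial actions of
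Davis~\cite{davis}. The bundle $\eta$ is essentially the normal bundle in
Wilking's stability theorem~\cite{wilking}. We construct it directly.

\begin{lemma}\label{LmBundle}
There are subspaces $W_p\subseteq\F^m$, $p\in X$, and a $K$-equivariant
$\F$-vector bundle $\eta$ of rank $j$ over $X$ with the following properties.
\begin{enumerate}
\item $B(W_p)$ is normal in $K_p$. The slice at $p$ is the sum of
$\Hom(U_p,W_p)$ and a trivial $B(W_p)$-module, where $B(W_p)$ acts trivially on
$U_p$ and $\dim U_p=\dim W_p-b$.
\item As $K_p$-modules, $\eta_p\cong W_p^\perp\oplus U_p$ and
$T_pX\cong\Hom(\eta_p,W_p)\oplus V_p$, where $B(W_p)$ acts trivially on~$V_p$.
\item If $B(W)$ is the block in $L_1$, then $P_1$ preserves $W$ and a line in
$W^\perp$. If $j=1$, then $L_1=B(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L_1\subseteq K_p$ as the connected isotropy group of a generic slice
vector. As a $B(W)$-module, $\fk_1$ is the sum of the Lie algebra of $B(W)$, its
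centralizer, and $\Hom(W^\perp,W)$. The algebra $\fk_p$ meets the last summand in
$\Hom(W',W)$ for a subspace $W'\subseteq W^\perp$. Put $W_p=W\oplus W'$. Then
$B(W_p)$ is normal in $(K_p)_o$, and Proposition~\ref{PropTable}(3) describes the
slice. Distinct normal blocks belong to orthogonal subspaces. So $W_p$ is
independent of all choices, unless $j=b$ and $B(W^\perp)\subseteq L_1$. The pair
$\{W_p,W_p^\perp\}$ is well defined in any case.

If $\dim W_p=b$ for all~$p$, this pair is constant on slices. It then gives an
equivariant map from $X$ to a Grassmannian or to a finite quotient of one. This
contradicts Lemma~\ref{LmFibre}. Hence $U_p\ne0$ for some~$p$. At such a point,
$L$ fixes an injective map $U_p\to W_p$ with distinct singular values. So $P_1$
preserves a line in its image, which lies in~$W^\perp$. If $j=1$, then
$W_p=\F^m$ and $L_1=B(W)$. This proves~(3). It also removes the ambiguity
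in~$W_p$, and (1) follows.

For $j=1$, put $\eta_p=W_p^\perp$ outside the fixed point set of~$K_1$. The
normal bundle of this set has fibres $\Hom(U_p,\F^m)$, and a non-zero normal
vector $\phi$ identifies $U_p$ with $W_\phi^\perp$. This extends $\eta$ to~$X$.

For $j\ge2$, let $\eta_p$ be dual to the space of $\R$-linear
$B(W_p)$-equivariant maps $W_p\to T_pX$. The isotypic component of $W_p$ in the
tangent space of the orbit is $\Hom(W_p^\perp,W_p)$, so (2) holds. It remains to
define the topology. At a slice vector with component $\phi\in\Hom(U_p,W_p)$, the
associated subspace is the orthogonal complement of $\phi(U_p)$ in~$W_p$. Hence
\[
\hat X=\{(p,W)\mid W\subseteq W_p,\ \dim W=b\}
\]
is compact. The spaces of $B(W)$-equivariant maps $W\to T_pX$ form a vector
bundle over~$\hat X$, and restriction of maps identifies them with~$\eta_p^*$.
On a tube around an orbit $K\cdot p$, the tangent bundle is induced from the
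$K_p$-module $T_pX$. This identifies $\eta$ over the tube with the bundle
induced from~$\eta_p$. The transition maps between such tubes are continuous
after pulling back to~$\hat X$. Since $\hat X\to X$ is a quotient map, they are
continuous.
\end{proof}

Put $w=x+1$ if $\F=\R$, and $w=2(x+1)$ otherwise.

\begin{lemma}\label{LmExcess}
We have $D_1\ge d(j^2+jx+j-1)$, and $D_1\ge4x+5$ if $\F=\HH$. Moreover,
\[
E_1\le
\begin{cases}
\frac12x^2-\frac32&\text{if }\F=\R,\\
g(x)&\text{if }\F=\CC,\\
2x^2+2x+\frac54&\text{if }\F=\HH.
\end{cases}
\]
In all cases, $w\ge2$ and $E_1\le f(w)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LmBundle}(3), $P_1$ preserves a decomposition of $\F^m$ into
subspaces of dimensions $b$, $j-1$ and~$1$. Hence its codimension is at least
$D=d(j^2+jx+j-1)$. Since $D\le D_1<\nu^2$,
\[
E_1\le\dim K_1-2D+\frac D\nu,\qquad
\frac D\nu<\sqrt D<\sqrt d\,\Bigl(j+\frac{x+1}2\Bigr).
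\]
For $\F=\R,\CC,\HH$, the number $\dim K_1-2D$ equals
\[
\tfrac12x(x-1)-3j+2,\qquad x^2-4j+3,\qquad 2x^2+x-6j+8 .
\]
This gives the stated bounds for $j\ge2$.

For $j=1$ we use $\nu\ge4$. If $\F=\CC$, then $E_1\le x^2-1+(x+1)/2\le g(x)$. If
$\F=\HH$, then $B(W^\perp)=\Sp(1)$ is not contained in~$L_1$. So either it is not
contained in~$P_1$, or $\delta_1=1$. Thus $D_1\ge4x+5$, and
\[
E_1\le2x^2+9x+10-\tfrac74(4x+5)=2x^2+2x+\tfrac54 .
\]
The last assertion follows from these bounds and $E_1>0$.
\end{proof}


\section{The first Pontryagin class}\label{SecPontryagin}

Let $K_1,\dots,K_e$ be the large factors. We mark the data of
Section~\ref{SecBlocks} for $K_i$ with an index~$i$. Define integers $\beta_i$ by
$p_1(\eta_i)=\beta_iu$, where $\eta_i$ is regarded as a real bundle. For a
complex bundle $p_1=c_1^2-2c_2$. In particular, $\beta_i$ is even if $\F_i=\HH$.
We call $K_i$ \emph{special} if $\F_i=\CC$ and $|\beta_i|=1$.

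\begin{proposition}\label{PropBudget}
All $\beta_i$ are non-zero, and $\sum|\beta_i|(x_i+1)\le a$. If $K_1$ is special,
then $x_1+3+\sum_{i>1}|\beta_i|(x_i+1)\le a$.
\end{proposition}

\begin{proof}
We omit the index~$1$. Let $T$ be a maximal torus of~$K_1$. For a real
$T$-module~$V$, let $\sigma(V)$ be the sum of the squares of its weights, one
from each pair. This positive semidefinite quadratic form on $\mathfrak t$ is the
equivariant first Pontryagin class of~$V$. Put $q=\sigma(\F^m)$. The kernel of
$H^4_{K_1}(X)\to H^4(X)=\Q u$ is spanned by~$q$.

Choose $p$ and $Q$ as in Lemma~\ref{LmNonSimple}, and let
$s=\dim W_p^\perp\le j$. Let $\mathfrak t'\ne0$ be the Lie algebra of
$T\cap B(W_p)$. Since $Q$ is not simple,
$\sigma(\eta_p)\ge\sigma(W_p^\perp)\ne0$. On the other hand, $\sigma(\eta_p)$
vanishes on~$\mathfrak t'$. So it is not a multiple of~$q$, and $\beta\ne0$. The
same argument applies to each~$\beta_i$. Choose the sign of $u$ such that
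$\beta>0$.

\emph{Step 1: the other factors.} Let $i\ne i'$. A generic slice vector at $p$
has an injective component $U_{i,p}\to W_{i,p}$, and it is fixed by a block of
size $b_{i'}$ in $B(W_{i',p})$. This block acts trivially on~$W_{i,p}$, hence
on~$U_{i,p}$. So does its normal closure $B(W_{i',p})$. Therefore the modules
$\Hom(\eta_{i,p},W_{i,p})$, $i>1$, form a direct sum inside~$V_p$.

For $i>1$, the form $\beta\sigma(\eta_{i,p})-\beta_i\sigma(\eta_p)$ is a multiple
of $q$ which vanishes on~$\mathfrak t'$. So it is zero. It follows that
$\beta_i>0$ and that $T$ acts non-trivially on~$\eta_{i,p}$. As $T$ acts
trivially on~$W_{i,p}^\perp$, we get $U_{i,p}\ne0$ and
$\dim W_{i,p}\ge b_i+1\ge x_i+2$. Thus
\begin{equation}\label{EqOthers}
\sigma(V_p)\ge\Lambda\,\sigma(\eta_p),\qquad
\Lambda=\frac1\beta\sum_{i>1}\beta_i(x_i+2).
\end{equation}

\emph{Step 2: the basic identity.} Write $p_1(X)=\theta\,p_1(\eta)$, so that
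$\theta\le a/\beta$. Then $\sigma(T_pX)=\theta\sigma(\eta_p)+\kappa q$ for some
$\kappa\in\Q$. By Lemma~\ref{LmBundle}(2),
\[
\sigma(T_pX)=j\sigma(W_p)+(m-s)\sigma(\eta_p)+\gamma+\sigma(V_p),
\]
where $\gamma=2c_1(\eta_p)c_1(W_p^\perp)$ if $\F=\CC$, and $\gamma=0$ otherwise.
Restriction to $\mathfrak t'$ shows that $\kappa=j$. Hence
\begin{equation}\label{EqBasic}
\theta\,\sigma(\eta_p)=(m-s)\sigma(\eta_p)-j\sigma(W_p^\perp)+\gamma+\sigma(V_p).
\end{equation}
We claim that
\begin{equation}\label{EqClaim}
\theta\ge x+\max\{1,\Lambda\}.
\end{equation}

\emph{Step 3: the case $\F\ne\CC$ or $s\ge2$.} Evaluate~\eqref{EqBasic} at a
non-zero $\xi\in\mathfrak t$ tangent to $B(W_p^\perp)$. Then $\gamma(\xi)=0$, and
\[
\theta\ge m-s-j+\frac{\sigma(V_p)(\xi)}{\sigma(\eta_p)(\xi)} .
\]
With~\eqref{EqOthers}, this proves~\eqref{EqClaim} if $s<j$. If $s=j$, then
$\eta_p=W_p^\perp$, and it remains to find such a $\xi$ with
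$\sigma(V_p)(\xi)\ge\sigma(W_p^\perp)(\xi)$.

If some root of $B(W_p^\perp)$ is not a root of~$Q$, it is a weight of~$V_p$. Its
coroot $\xi$ satisfies $\sigma(V_p)(\xi)\ge4\ge\sigma(W_p^\perp)(\xi)$. Otherwise
$B(W_p^\perp)$ fixes~$p$. It acts non-trivially on~$V_p$, because it is not
contained in $L_1$ by Lemma~\ref{LmBundle}(3). For $\F=\CC$ or $\HH$, the coroot
$\xi$ of a long root then gives $\sigma(V_p)(\xi)\ge2=\sigma(W_p^\perp)(\xi)$.
For $\F=\R$, let $\xi$ generate the rotations of a coordinate plane
in~$W_p^\perp$, chosen to act non-trivially on~$V_p$. Since
$\exp(2\pi\xi)=-1\in B(W_p)$, the weights of $V_p$ are integers on~$\xi$. Hence
$\sigma(V_p)(\xi)\ge1=\sigma(W_p^\perp)(\xi)$.

\emph{Step 4: the case $\F=\CC$ and $s=1$.} Let $t$ be the weight of
$W_p^\perp$. The weights of $\eta_p$ are $n_1t,\dots,n_jt$ with $n_l\in\Z$ and
$n_1=1$, and $\sigma(V_p)=vt^2$ with $v\in\Z$. Put $C=\sum n_l$ and
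$\Sigma=\sum n_l^2$. Then \eqref{EqBasic} and~\eqref{EqOthers} become
\[
\theta=m-1+\frac{2C-j+v}{\Sigma},\qquad v\ge\Lambda\Sigma .
\]
If $j=1$, then $\theta=x+2+v$, and $v\ge1$ because $L_1=\SU(m{-}1)$. If $j=2$,
then $\theta\ge x+3+2n_2/(1+n_2^2)+\Lambda$. If $j\ge3$, then $C\ge2-\Sigma$
gives $\theta\ge m-3+(4-j)/\Sigma+\Lambda\ge x+3+\Lambda$. In all three cases,
\begin{equation}\label{EqComplex}
\theta\ge x+2+\Lambda,\qquad\text{and}\qquad\theta>x+2\ \text{ if }C\ne0 .
\end{equation}
This completes the proof of~\eqref{EqClaim}.

\emph{Step 5.} Number the factors such that $\beta_1$ is minimal. Then
\eqref{EqClaim} gives the first inequality of the proposition.

If $K_1$ is special, then $c_1(\eta)\ne0$. So $X$ is of complex type and
$p_1(\eta)=\lambda c_1(\eta)^2$ for some $\lambda\in\Q$. Restricting to
$\mathfrak t'$ as before, we get $\sigma(\eta_p)=\lambda c_1(\eta_p)^2$. This
form has rank one. Hence $s=1$ and $C\ne0$. Since $\theta\le a$ and $a$ is an
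integer, the second inequality follows from~\eqref{EqComplex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBound}]
By~\eqref{EqCount}, it suffices to show $E_1+\dots+E_e\le c$. This is clear if
$e=0$, since $f$ is positive. If no factor is special, then $\sum w_i\le a$ by
Proposition~\ref{PropBudget}. On $[2,\infty)$, the function $f$ is increasing and
satisfies $f(w)+f(w')\le f(w+w')$. So Lemma~\ref{LmExcess} gives
$\sum E_i\le f(a)$.

If $K_1$ is special, then $X$ is of complex type. Lemma~\ref{LmExcess} gives
$E_1\le g(x_1)$ and $E_i\le\beta_i^2(x_i+1)^2$ for $i>1$. Therefore
\[
\sum E_i\le g\Bigl(x_1+\sum_{i>1}|\beta_i|(x_i+1)\Bigr)\le g(a-3).\qedhere
\]
\end{proof}


\section{Non-transitive actions on symmetric spaces}\label{SecSymmetric}

Let $G$ be simple and simply connected, and let $H$ be a connected subgroup of
maximal rank. Since $G$ is $2$-connected and $H^4(G;\Z)=0$, the group
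$H^4(G/H;\Z)$ is the cokernel of $H^4(BG;\Z)\to H^4(BH;\Z)$. Thus it consists of
the integer-valued quadratic forms on the coroot lattice of $G$ which are
invariant under the Weyl group of~$H$, modulo those invariant under the Weyl
group of~$G$, see~\cite{henriques}. In particular, $b_2=0$ and $b_4=1$ if and
only if $H$ is semisimple with two simple factors. Likewise, $b_2=b_4=1$ if and
only if $H$ has one simple factor and one-dimensional centre. In the latter
case let $\omega$ generate $H^2(G/H;\Z)$. If $H$ contains a long root of~$G$,
evaluation on the corresponding coroot shows that $\omega^2$ generates
$H^4(G/H;\Z)$.

It follows that the spaces in Theorem~\ref{ThMain} are admissible. Indeed,
$\omega^N\ne0$ holds for K\"ahler manifolds, and for quaternion-K\"ahler
manifolds by~\cite{kraines}. In cases (1) and~(2), the Pontryagin classes of the
tautological bundle generate a copy of the cohomology of the Grassmannian of
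$k$-planes in~$\CC^n$, with degrees doubled.

By~\cite{bh}, we have $p_1(G/H)=-\sum\alpha^2$, summed over the positive roots
of~$H$. Up to sign, this gives the following values. In cases (1) and~(2),
$u=t_1^2+\dots+t_k^2$ in standard coordinates, and $p_1=2(n-2k)u$. For $Q_n$,
$\SO(2n)/\Un(n)$, EIII and EVII, we have $u=\omega^2$ and $a=n-2,4,6,8$. For
$\Sp(n)/\Un(n)$, we have $p_1=\omega^2=2u$. For FI, EII, EVI and EIX, the class
$u$ is the square of the highest root and $a=h'/2-1$, where $h'=4,6,10,18$ is the
dual Coxeter number of the larger simple factor of~$H$. For $G_2/\SO(4)$, we have
$p_1^2=4$ and $a=2$.

\begin{table}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$X$ & $\dim X$ & $\dim G$ & $a$ & $\nu$ & bound for $\dim K$\\
\hline\hline
case (1) & $n^2-z^2$ & $2n^2+n$ & $2z$ & $n+1$ & $2n^2$\\
case (2) & $n^2-z^2$ & $2n^2-n$ & $2z$ & $n$ & $2n^2-n-1$\\
$Q_n$ & $2n$ & $(n^2+3n+2)/2$ & $n-2$ & $n$ & $(n^2+2n+6)/2$\\
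$\Sp(n)/\Un(n)$ & $n^2+n$ & $2n^2+n$ & $2$ & $n+1$ & $2n^2+n-1$\\
$\SO(2n)/\Un(n)$ & $n^2-n$ & $2n^2-n$ & $4$ & $n$ & $2n^2-3n+4$\\
\hline
EIII & 32 & 78 & 6 & 6 & 70\\
EVII & 54 & 133 & 8 & 8 & 128\\
\hline
G & 8 & 14 & 2 & 4 & 13\\
FI & 28 & 52 & 1 & 6 & 50\\
EII & 40 & 78 & 2 & 7 & 73\\
EVI & 64 & 133 & 4 & 8 & 123\\
EIX & 112 & 248 & 8 & 11 & 237\\
\hline
\end{tabular}
\bigskip
\caption{Non-transitive actions. Here $z=n-2k$.}\label{TBounds}
\end{table}

\begin{proposition}\label{PropNonTrans}
If a compact connected Lie group $K$ acts effectively and non-transitively on
one of the spaces in Theorem~\ref{ThMain}, then $\dim K<\dim G$.
\end{proposition}

\begin{proof}
Theorem~\ref{ThBound} gives the last column of Table~\ref{TBounds}, except for
the quadrics. For these we have to show that one may take $c=f(a)$.

Suppose that a large factor $K_1=\SU(m)$ acts on $Q_n$ with $j=1$. By
Lemma~\ref{LmNonSimple}, it has an orbit $\CC P^{m-1}$, and $\eta$ restricts to
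the tautological bundle there. Hence $\omega=c_1(\eta)$ generates $H^2(X;\Z)$,
and $\int_X\omega^n=\pm2$. The module $H_{K_1}^*(X)$ has a basis consisting of
powers of $\omega$ and, for even~$n$, one more class $\zeta$ of degree~$n$. Since
$H^2(BK_1)=0$, the product $\omega\zeta$ is a polynomial in $\omega$ over
$H^*(BK_1)$.

Let $F_i$ be the set of $T$-fixed points at which $W_p^\perp$ is the $i$-th
coordinate axis, with weight~$t_i$. Then $\omega|_{F_i}=t_i$. So every
equivariant class restricts to a constant on~$F_i$, and the localization theorem
shows that $F_i$ is a point. Its weights are $t_l-t_i$ for $l\ne i$, and
$v_1t_i,\dots,v_{n-m+1}t_i$ with non-zero integers~$v_l$. The Weyl group permutes
these points. The components fixed by $K_1$ do not contribute to~\eqref{EqLoc}.
Hence
\[
\pm2=\frac1{\prod v_l}\sum_{i=1}^m\frac{t_i^{m-1}}{\prod_{l\ne i}(t_i-t_l)}
=\frac1{\prod v_l},
\]
which is impossible.

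So all large factors with $\F_i=\CC$ have $j_i\ge2$. By Lemma~\ref{LmExcess},
they satisfy $D_i\ge2w_i+6$, and the other large factors satisfy $D_i\ge2w_i$. If
there is a special factor, Lemma~\ref{LmCount} therefore gives
$\sum w_i\le n-2=a$. If there is none, the same inequality follows from
Proposition~\ref{PropBudget}. In both cases $E_1+\dots+E_e\le f(a)$.
\end{proof}


\section{Transitive actions}

We compare the degrees of basic invariants, following the method of
Onishchik~\cite{onishchik}.

\begin{proposition}\label{PropTrans}
Let a compact connected Lie group $K$ with $\dim K\ge\dim G$ act effectively and
transitively on one of the spaces in Theorem~\ref{ThMain}. Then $K$ is locally
isomorphic to~$G$, and the action is equivalent to the standard one.
\end{proposition}

\begin{proof}
Write $X=K/L$. Then $L$ is connected and has maximal rank. So $K$ is semisimple,
and $X$ is a product of homogeneous spaces of its simple factors. The class
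$\omega$ comes from one of these. Hence $K$ is simple, and we replace it by its
universal cover. By Section~\ref{SecSymmetric}, $L$ consists of two simple
factors, or of one simple factor and a circle.

The two formulas for the Poincar\'e polynomial of $X$ show that the degrees of
$K$ and $H$ together are the same as the degrees of $G$ and $L$ together, with
multiplicities. The largest degree of a simple group is its Coxeter number, and
it exceeds all degrees of a proper subgroup of maximal rank. So $K$ and $G$ have
the same Coxeter number~$h$. Since $\dim K=(h+1)\rk K$, we get $\rk K\ge\rk G$.

We use the list of subgroups of maximal rank~\cite{bds}. Note that $X$ is not a
complex projective space. This excludes $K=\SU(m)$. For $K=\Sp(m)$, it leaves the
quaternionic Grassmannians and $\Sp(m)/\Un(m)$. If $K$ is a spin group and $X$ is
of quaternionic type, then $L$ consists of two blocks and $\pi_2(X)\ne0$. If $K$
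is a spin group and $X$ is of complex type, then $\omega^2$ generates
$H^4(X;\Z)$. In this last case $\dim X$ is $4m-4$ or $m(m-1)$ for $K=\Spin(2m)$,
and it is $4m-2$, $6m-4$ or $m(m+1)$ for $K=\Spin(2m{+}1)$.

Suppose that $K$ and $G$ are not locally isomorphic. If $K$ is exceptional, then
$K=E_6$ and $G$ is $F_4$, $B_6$ or~$C_6$. Then $9$ would be a degree of~$L$,
which is impossible.

Let $K$ be classical and $G$ exceptional. If $G=G_2$, the only candidate for
$K/L$ is $\HH P^2$, whereas $\pi_2(G_2/\SO(4))\ne0$. Otherwise $h\ge12$, and
$h-2$ is a degree of $K$ but not of~$G$. So it is a degree of~$L$, and $L$
contains a group of the same series as $K$ and of rank one less. This gives
$\dim X\le2h$, contrary to Table~\ref{TBounds}.

Let both be classical. Then $G$ is of type $C_n$ or~$B_n$. If $G=\Sp(n)$, then
$K$ is a spin group. This is impossible, since $\pi_2(X)=0$ in case~(1) and
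$\omega^2=2u$ for $\Sp(n)/\Un(n)$. If $G=\SO(2n{+}1)$, then $\dim X=4n-2$ and $K$
is $\Sp(n)$ or $\Spin(2n{+}2)$. No space of this dimension occurs above.

Thus $K$ is locally isomorphic to~$G$, and $\dim L=\dim H$. By~\cite{bds}, a
subgroup of maximal rank with the same dimension, the same number of simple
factors and the same dimension of the centre as $H$ is the image of $H$ under an
automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Apply Propositions \ref{PropNonTrans} and~\ref{PropTrans} to the identity
component of the isometry group. In the case of equality, the metric is
isometric to a $G$-invariant metric on $G/H$. Such a metric is unique up to
scale, because the isotropy representation is irreducible.
\end{proof}


\section{Concluding remarks}\label{SecConclusion}

Theorem~\ref{ThBound} uses only the cohomology ring and the first Pontryagin
class of~$X$. The bounds of Table~\ref{TBounds} therefore hold for non-transitive
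actions on every closed simply connected manifold which shares these invariants
with~$G/H$. Since actions of connected groups lift to finite covers, the bound
$\dim G$ also holds for every manifold covered by a space in
Theorem~\ref{ThMain}.

We have not proved Hsiang's conjecture for all irreducible symmetric spaces.
Among those of higher rank and positive Euler characteristic, the following are
not covered: the complex Grassmannians and the Grassmannians of oriented
$4$-planes, where $b_4>1$; the spaces EV and EVIII, where $b_4=0$; the
Grassmannians of oriented $2k$-planes in $\R^{2n+1}$ with $k\ge3$, where the top
class is not a power of~$\omega$; and the quadric~$Q_3$. Our method does not
apply to spaces of Euler characteristic zero.


\begin{thebibliography}{99}

\bibitem{ab} M.~F. Atiyah, R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

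\bibitem{bh} A.~Borel, F.~Hirzebruch, \emph{Characteristic classes and
homogeneous spaces.~I}, Amer. J. Math. \textbf{80} (1958), 458--538.

\bibitem{bds} A.~Borel, J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang
maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949),
200--221.

\bibitem{davis} M.~Davis, \emph{Multiaxial actions on manifolds}, Lecture Notes
in Math. 643, Springer, 1978.

\bibitem{dw} A.~Dessai, M.~Wiemeler, \emph{Complete intersections with
$S^1$-action}, Transform. Groups \textbf{22} (2017), 295--320.

\bibitem{elashvili} A.~G. Elashvili, \emph{Canonical form and stationary
subalgebras of points of general position for simple linear Lie groups}, Funct.
Anal. Appl. \textbf{6} (1972), 44--53.

\bibitem{hauschild} V.~Hauschild, \emph{The Euler characteristic as an
obstruction to compact Lie group actions}, Trans. Amer. Math. Soc. \textbf{298}
(1986), 549--578.

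\bibitem{henriques} A.~Henriques, \emph{The classification of chiral WZW models
by $H^4_+(BG,\Z)$}, Contemp. Math. \textbf{695} (2017), 99--121.

\bibitem{hh1} W.-C. Hsiang, W.-Y. Hsiang, \emph{Differentiable actions of compact
connected classical groups.~I}, Amer. J. Math. \textbf{89} (1967), 705--786.

\bibitem{hh2} W.-C. Hsiang, W.-Y. Hsiang, \emph{Differentiable actions of compact
connected classical groups.~II}, Ann. of Math. \textbf{92} (1970), 189--223.

\bibitem{hsiang} W.-Y. Hsiang, \emph{The natural metric on $\SO(n)/\SO(n-2)$ is
the most symmetric metric}, Bull. Amer. Math. Soc. \textbf{73} (1967), 55--58.

\bibitem{book} W.-Y. Hsiang, \emph{Cohomology theory of topological
transformation groups}, Springer, 1975.

\bibitem{kl} A.~Kollross, A.~Lytchak, \emph{Polar actions on symmetric spaces of
higher rank}, Bull. Lond. Math. Soc. \textbf{45} (2013), 341--350.

\bibitem{kraines} V.~Y. Kraines, \emph{Topology of quaternionic manifolds},
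Trans. Amer. Math. Soc. \textbf{122} (1966), 357--367.

\bibitem{kmss} H.~T. Ku, L.~N. Mann, J.~L. Sicks, J.~C. Su, \emph{Degree of
symmetry of a product manifold}, Trans. Amer. Math. Soc. \textbf{146} (1969),
133--149.

\bibitem{onishchik} A.~L. Onishchik, \emph{Topology of transitive transformation
groups}, Johann Ambrosius Barth, Leipzig, 1994.

\bibitem{wilking} B.~Wilking, \emph{Positively curved manifolds with symmetry},
Ann. of Math. \textbf{163} (2006), 607--668.

\end{thebibliography}

\end{document}
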